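\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Residues and $p$-torsion in local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~K.~Singh disproved a conjecture of M.~Hochster on $p$-torsion in local
cohomology supported at the minors of a $2 \times 3$ matrix. We obtain this
theorem, with Singh's exponent, by adding the three residues of a rational
function of one variable. We then prove Singh's theorem that a local cohomology
module over a hypersurface has $p$-torsion for all primes $p$, by reading off
the coefficient of one monomial.
\end{abstract}

\maketitle

Local cohomology modules of a Noetherian ring are seldom finitely generated,
and C.~Huneke asked in \cite[Problem 4]{Hu} whether they nevertheless have
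finitely many associated primes. They do for regular rings of prime
characteristic \cite{HS}, for regular local rings containing ${\mathbb Q}$
\cite{Ly}, and for smooth ${\mathbb Z}$-algebras \cite{BBLSZ}. In \cite{Si1}
Singh proved two theorems on this question: a determinantal counterexample
proposed by Hochster fails, and a similar construction over a hypersurface
succeeds. We give short, self-contained proofs of both.

The original proof of the first theorem rests on a polynomial identity, which
is verified by hypergeometric summation. The work closest to ours is
\cite{Si3}, where Singh derives that identity using divided power differential
operators. The vanishing of Hochster's elements also follows from general
theorems proved with $D$-modules and $F$-modules, see \cite{BBLSZ, LSW}, and the
module in question is studied in \cite{KL} as well. Our observation is that the
required relation says that the residues of
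$$
\frac{t^{q-1}}{\big((x-ut)(y-vt)(z-wt)\big)^q}
$$
add up to zero. The resulting proof, in Section~\ref{res}, uses only partial
fractions and the congruence $(1+T)^q \equiv 1+T^q \bmod p$. It does not
require the identity to be written out; we recover the identity afterwards, in
Section~\ref{iden}, and compare the proofs there.

In Section~\ref{hyp} we treat the hypersurface. The proof in \cite{Si1, Si2}
uses a multi-grading and a specialization to rule out an ideal membership at
each stage of a direct limit. We replace these steps by the inspection of one
coefficient of a Laurent polynomial.

Further negative answers to Huneke's question may be found in
\cite{BM, Ka, Ma, SS}.

\section{Hochster's conjecture}

Let $R={\mathbb Z}[u,v,w,x,y,z]$ and
${\mathfrak a}=(\Delta_1,\Delta_2,\Delta_3)R$, where
$$
\Delta_1=vz-wy, \qquad \Delta_2=wx-uz, \qquad \Delta_3=uy-vx
$$
are the maximal minors of
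$$
M=\begin{pmatrix} u & v & w \\ x & y & z \end{pmatrix}.
$$
We compute local cohomology with the \v Cech complex on the $\Delta_i$, choosing
signs so that its last differential
$$
R_{\Delta_2\Delta_3} \oplus R_{\Delta_3\Delta_1} \oplus R_{\Delta_1\Delta_2}
\longrightarrow R_{\Delta_1\Delta_2\Delta_3}
$$
adds the three entries. Thus $H^3_{\mathfrak a}(R)$ is the cokernel of this
map, and a triple with sum zero defines a class in $H^2_{\mathfrak a}(R)$. The
same applies to quotients of $R$.

Fix a prime $p$ and a power $q=p^e$ with $e \ge 1$. Because
$u\Delta_1+v\Delta_2+w\Delta_3=0$, the polynomial
$$
\lambda_q=\frac{(u\Delta_1)^q+(v\Delta_2)^q+(w\Delta_3)^q}{p}
$$
belongs to $R$, and there are classes
\begin{align*}
\mu_q &= \left[\left(\frac{u^q}{(\Delta_2\Delta_3)^q},\
\frac{v^q}{(\Delta_3\Delta_1)^q},\ \frac{w^q}{(\Delta_1\Delta_2)^q}
\right)\right] \ \in\ H^2_{\mathfrak a}(R/pR), \\
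\eta_q &= \left[\frac{\lambda_q}{(\Delta_1\Delta_2\Delta_3)^q}\right]
\ \in\ H^3_{\mathfrak a}(R).
\end{align*}
The connecting homomorphism for multiplication by $p$ on $R$ takes $\mu_q$ to
$\eta_q$. Hochster's conjecture was that, for each $p$, some $\mu_q$ does not
lift to $H^2_{\mathfrak a}(R)$, so that $\eta_q$ has order $p$. In fact every
$\mu_q$ lifts.

\begin{theorem}[Singh]\label{main}
For every prime $p$ and every $q=p^e$ with $e \ge 1$, the class $\mu_q$ is in
the image of $H^2_{\mathfrak a}(R) \to H^2_{\mathfrak a}(R/pR)$, and
$\eta_q=0$. Moreover, with $k=q-1$,
$$
\lambda_q(\Delta_1\Delta_2\Delta_3)^k \ \in\
(\Delta_1^{q+k},\ \Delta_2^{q+k},\ \Delta_3^{q+k})R.
$$
\end{theorem}

\section{The three residues}\label{res}

\begin{proof}[Proof of Theorem \ref{main}]
Over the fraction field of $R$, consider the rational function
$$
f(t)=\frac{t^k}{\big((x-ut)(y-vt)(z-wt)\big)^q}.
$$
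Its residue at a pole $a$ is the coefficient of $(t-a)^{-1}$ in its partial
fraction decomposition or, equivalently, in its Laurent expansion at $a$. Let
$\rho_1,\rho_2,\rho_3$ be the residues at $x/u$, $y/v$, $z/w$. When the partial
fractions are expanded in powers of $1/t$, the coefficient of $1/t$ is
$\rho_1+\rho_2+\rho_3$. The expansion of $f$ starts with $1/t^{2q+1}$, so
\begin{equation}\label{sum}
\rho_1+\rho_2+\rho_3=0.
\end{equation}

To find $\rho_1$, put $s=ut-x$. Then $t=(x+s)/u$, \ $y-vt=(\Delta_3-vs)/u$, and
$z-wt=-(\Delta_2+ws)/u$, which gives
$$
f=\frac{u^{q+1}(x+s)^k}{s^q\,(\Delta_2+ws)^q\,(\Delta_3-vs)^q}.
$$
Since $s=u(t-x/u)$, the residue is $1/u$ times the coefficient of $s^{-1}$.
Writing $[s^k]$ for the coefficient of $s^k$ in a power series, we have
\begin{equation}\label{rho}
\rho_1=\frac{u^q}{(\Delta_2\Delta_3)^q}\cdot
[s^k]\left\{(x+s)^k\Big(1+\frac{ws}{\Delta_2}\Big)^{-q}
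\Big(1-\frac{vs}{\Delta_3}\Big)^{-q}\right\}.
\end{equation}

In ${\mathbb Z}[[T]]$ we have $(1+T)^{-q}\equiv(1+T^q)^{-1} \bmod p$, so $p$
divides the coefficients of $T,\dots,T^k$ in $(1+T)^{-q}$. Now multiply out the
product in braces. The term $s^k$ of the first factor, with the constant terms
of the other two, contributes $1$ to the coefficient of $s^k$. Every other
contribution uses terms of degrees $i$ and $j$ from the last two factors with
$1\le i+j\le k$, and so lies in $p(\Delta_2\Delta_3)^{-k}R$. Hence
$$
\rho_1=\frac{u^q}{(\Delta_2\Delta_3)^q}
-\frac{p\,c_1}{(\Delta_2\Delta_3)^{q+k}} \qquad \text{for some } c_1\in R.
$$
A cyclic permutation of the columns of $M$ fixes $f$ and permutes the poles and
the $\Delta_i$ cyclically. Therefore, for some $c_2,c_3\in R$,
$$
\rho_2=\frac{v^q}{(\Delta_3\Delta_1)^q}
-\frac{p\,c_2}{(\Delta_3\Delta_1)^{q+k}}, \qquad
\rho_3=\frac{w^q}{(\Delta_1\Delta_2)^q}
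-\frac{p\,c_3}{(\Delta_1\Delta_2)^{q+k}}.
$$
By \eqref{sum}, the triple $(\rho_1,\rho_2,\rho_3)$ defines a class in
$H^2_{\mathfrak a}(R)$, and this class reduces to $\mu_q$. Multiplying
\eqref{sum} by $(\Delta_1\Delta_2\Delta_3)^{q+k}/p$ gives
$$
\lambda_q(\Delta_1\Delta_2\Delta_3)^k
=c_1\Delta_1^{q+k}+c_2\Delta_2^{q+k}+c_3\Delta_3^{q+k},
$$
and in particular $\eta_q=0$.
\end{proof}

\begin{remark}
The choice of $f$ can be explained as follows. The residues of the function
$g=1/\big((x-ut)(y-vt)(z-wt)\big)$ are $u/(\Delta_2\Delta_3)$,
$v/(\Delta_3\Delta_1)$, and $w/(\Delta_1\Delta_2)$. In characteristic $p$,
passing from $g\,dt$ to $g^qt^{q-1}dt$ raises each residue to the $q$\,th
power; this is the classical compatibility of residues with the operator of
Cartier \cite{Ca}. The form $g^qt^{q-1}dt=f\,dt$ also makes sense in
characteristic zero, where its residues still have sum zero. The proof above
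checks directly the case of this compatibility that it needs.
\end{remark}

\section{The polynomial identity}\label{iden}

This section is not needed for either theorem. Equations \eqref{sum} and
\eqref{rho} hold for every integer $k\ge0$, with $q=k+1$, since $p$ played no
part in their derivation. Inserting the series
$(1-T)^{-k-1}=\sum_i\binom{k+i}{k}T^i$ in \eqref{rho}, we get
$$
\rho_1=\sum_{i+j\le k}\binom{k}{i+j}\binom{k+i}{k}\binom{k+j}{k}
\frac{u^{k+1}(-wx)^i(vx)^j}{\Delta_2^{k+1+i}\Delta_3^{k+1+j}},
$$
where $i,j \ge 0$. By \eqref{sum}, this expression and its two cyclic permutations
add up to zero. That is the identity of \cite{Si1}, in the form stated in
\cite[\S 3]{Si3}.

In \cite{Si3} the identity is obtained by applying the operator
$(k!)^{-3}\partial_u^k\partial_y^k\partial_z^k$ to the case $k=0$. This
operator has order $3k$ and is not cyclically symmetric. Its values on two of
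the three terms are found with the Leibniz rule, and its value on the third by
comparison with a second operator. It is also shown there that the reduction
modulo $p$ can be found from three congruences and the linearity of the operator
over $q$\,th powers. In Section~\ref{res} the function $f$ is symmetric, so one
linear substitution handles all three terms, and the single formula \eqref{rho}
displays both the denominators and the reduction modulo $p$.

\section{A local cohomology module with torsion of every order}\label{hyp}

We turn to the ring and ideal
$$
S={\mathbb Z}[u,v,w,x,y,z]/(ux+vy+wz), \qquad {\mathfrak b}=(x,y,z)S.
$$
The second sentence of the following theorem is the result of
\cite[\S 4]{Si1}.

\begin{theorem}\label{torsion}
For each integer $n\ge1$, the \v Cech class of
$$
m_n=\frac{u^{n-1}v}{xyz^n}
$$
has additive order $n$ in $H^3_{\mathfrak b}(S)$. In particular,
$H^3_{\mathfrak b}(S)$ has nonzero $p$-torsion for all primes $p$, and its set of
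associated primes is infinite.
\end{theorem}

\begin{proof}
Once $z$ is inverted we have $w=-(ux+vy)/z$, so
$S_{xyz}={\mathbb Z}[u,v,x^{\pm1},y^{\pm1},z^{\pm1}]$. The \v Cech complex gives
$H^3_{\mathfrak b}(S)=S_{xyz}/N$, where $N$ is the sum of the subrings
\begin{gather*}
S_{yz}={\mathbb Z}[u,v,x,y^{\pm1},z^{\pm1}], \qquad
S_{xz}={\mathbb Z}[u,v,x^{\pm1},y,z^{\pm1}], \\
S_{xy}={\mathbb Z}[u,v,x^{\pm1},y^{\pm1},(ux+vy)/z].
\end{gather*}
We have $nm_n\in N$, by the binomial expansion
$$
S_{xy}\ \ni\ \frac{(ux+vy)^n}{x^ny^2z^n}
=\frac{u^n}{y^2z^n}+nm_n+(\text{terms in } S_{xz}).
$$

To see that the order is exactly $n$, we show that \emph{the coefficient of
$m_n$ in every element of $N$ is divisible by $n$}. Having both $x$ and $y$ in
its denominator, $m_n$ occurs in no element of $S_{yz}$ or $S_{xz}$. The group
$S_{xy}$ is spanned by the products
$$
u^av^bx^cy^d\,(ux+vy)^r/z^r, \qquad a,b,r\ge0, \quad c,d\in{\mathbb Z}.
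$$
If $m_n$ occurs in such a product, the exponent of $z$ forces $r=n$, and the
total degree in $u,v$ then forces $a=b=0$. The only term linear in $v$ now has
coefficient $\binom n1=n$, as required.

Finally, for a prime $p$, the class of $m_p$ generates a nonzero submodule
killed by $p$, so some associated prime of $H^3_{\mathfrak b}(S)$ contains $p$.
A proper ideal contains at most one prime integer, so there are infinitely many
associated primes.
\end{proof}

\begin{remark}
The same coefficient detects the particular elements used in \cite{Si1}. These
are the classes $\eta=[\lambda/(xyz)^p]$, where
$$
\lambda=\frac{(ux)^p+(vy)^p+(-ux-vy)^p}{p}\ \in\ S.
$$
Since $-ux-vy=wz$, we have $p\lambda\in(x^p,y^p,z^p)S$ and $p\eta=0$. The
coefficient of $m_p$ in $\lambda/(x^py^2z^p)$ is $(-1)^p$, so
$y^{p-2}\eta\neq0$, and hence $\eta\ne0$.
\end{remark}

\begin{remark}
We claim no novelty for the existence of torsion of every order. The graded
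pieces of $H^3_{\mathfrak b}(S)$ are examined in detail in \cite{BKS}. They are
also made up of cohomology groups of line bundles on the flag scheme of $SL_3$,
whose weight spaces are presented by matrices of binomial coefficients in
\cite{Li}.
\end{remark}

\section*{Acknowledgments}

The plan of lifting $\mu_q$ to a relation on the elements $\Delta_i^{2q-1}$, and
that relation itself, are due to Singh \cite{Si1}; its formulation as a \v Cech
cocycle follows \cite{Si3}. The contribution here is its construction by
residues. The coefficient $\binom n1$ used in Section~\ref{hyp} is the one that
appears, for $n=p$, in the last step of \cite[\S 4]{Si1}, and monomial classes
with prescribed annihilators were used for other hypersurfaces by Singh and
Swanson \cite{SS}.

\end{document}
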